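\documentclass[12pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{de}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{Remark}[prop]{Remark}
\newtheorem{Remarks}[prop]{Remarks}
\numberwithin{equation}{section}
\def\complex{{\mathbb C}}
\def\real{{\mathbb R}}
\def\CP{{\mathbb C\mathbb P}}
\def\A{{\mathcal A}}
\def\J{{\mathcal J}}
\def\cS{{\mathcal S}}
\def\dR{{\rm dR}}
\def\ostd{{\omega_{\rm std}}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\title[Hyperpencils determine symplectic structures]
{A short proof that hyperpencils determine symplectic structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gompf proved that a deformation class of hyperpencils on a closed
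$2n$-manifold determines an isotopy class of symplectic forms. A short,
elementary proof is given of his theorem, including its contractibility
statements. The symplectic form is obtained by smoothing the pulled-back
Fubini--Study form at the base points and adding a small exact form.
Almost-complex structures are spliced by one integral formula. The formula
preserves every taming form, which answers a question of Gompf, and an
eigenvalue estimate shows that his hypothesis of wrapped critical points is
unnecessary.
\end{abstract}

\maketitle

\section{Introduction}

Symplectic structures are defined by a differential equation, but they can
often be produced from topological data. Thurston \cite{T} constructed them
on surface bundles, and Gompf did so on 4-manifolds with Lefschetz pencils
\cite[\S10.2]{GS}. To reach all dimensions, Gompf \cite{G1} introduced
{\em hyperpencils}. The model is a smooth projective variety $X$ of complex
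dimension $n$, projected to $\CP^{n-1}$ from a transverse linear subspace.
This gives a map $f:X-B\to\CP^{n-1}$ whose fibers are curves through the
finite set $B$. A hyperpencil is a smooth map imitating this picture, with
only weak control at the critical points. Its main property is given by
\cite[Theorem~2.11]{G1}, which we restate as our Main
Theorem~\ref{thm:main}. In outline:

\begin{thm}\label{thm:intro}
Let $f$ be a hyperpencil on a smooth, closed, oriented manifold $X$.
\begin{itemize}
\item[(a)] The almost-complex structures adapted to $f$ form a nonempty,
contractible space.
\item[(b)] Each of them is tamed by a symplectic form representing the
pulled-back hyperplane class. These forms make up a contractible space,
whether the almost-complex structure is fixed or allowed to vary.
\item[(c)] Their isotopy class depends only on the deformation class of $f$.
\end{itemize}
\end{thm}

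Our purpose is to give a simpler proof of the full theorem. The closest
earlier work is the original proof; the sequels \cite{G2}, \cite{G3} apply
its tools to other maps, and we know of no essentially different proof. We
keep Gompf's plan of first constructing an almost-complex structure and then
taming it, but change each of the three main steps.

The first step to change is the construction of the form. In \cite{G1}, a
closed form in a prescribed cohomology class is built near each fiber, which
requires controlling the homology of a neighborhood of a possibly wild
singular fiber. These forms are glued by a relative version of Thurston's
method, and the resulting singularity along $B$ is removed by what amounts to
a symplectic blow-down. We instead treat $B$ first. Smoothing the pulled-back
Fubini--Study form there, as one smooths a logarithmic pole in K\"ahler
geometry, gives a semipositive form that is already in the right class. It
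degenerates only along the fibers with disks about $B$ removed, and these
have no closed components. Thus an {\em exact\/} correction suffices, as on
the pages of an open book \cite{TW}. Thurston's partition of unity on the
base assembles this correction, with no cohomology classes to match and
nothing to blow down.

The second is the splicing of almost-complex structures, the longest part of
\cite{G1}. Generalizing \cite{ABKLR}, Gompf takes a convex combination $A$ of
local structures and retracts it to $j(A)=A(-A^2)^{-1/2}$. Two difficulties
arise. To know that $j(A)$ is defined, he analyzes the limiting tangent
planes of fibers at critical points, under an extra hypothesis that these
points are ``wrapped.'' To preserve a given taming form, he needs a second,
quite different splicing construction, since it is left open whether $j$
preserves taming \cite[Question~4.3]{G1}. We remove the first difficulty by
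observing that $|\det(t-A)|\ge1$ for all real $t$ at regular points, hence
everywhere by continuity. The linear algebra behind this
(Lemma~\ref{lem:gap}) is a form of the uncertainty principle for covariance
matrices \cite{SMD}. We remove the second by writing $j(A)$ as an integral of
resolvents, which answers Gompf's question affirmatively in one line. Up to
factors of $i$, this is Roberts' formula for the matrix sign function
\cite{R}, and the answer is the symplectic version of the known fact that the
sign function preserves Lyapunov inequalities (cf.\ \cite{CL}). A related
result, that the linear complex structures tamed by two given forms make up
an empty or contractible space, appears in \cite{MNW}, where it is credited
to S\'evennec and Sikorav.

The third is the treatment of families. Our construction tames every adapted
structure, not only those that are standard near $B$, so nothing has to be
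normalized along the base locus. Two partitions of unity then show that the
space of forms is dominated by the space of almost-complex structures. This
replaces both the extension lemma for parametrized hyperpencils and the
theory of infinite-dimensional manifolds used in \cite{G1}.

No result of \cite{G1} is used in the proof. Beyond basic differential
topology we need only Moser's Theorem \cite{M}: on a closed manifold, the
endpoints of a smooth path of cohomologous symplectic forms are
{\em isotopic}, that is, related by a diffeomorphism isotopic to the
identity.

Throughout, $X$ is a smooth, closed, oriented $2n$-manifold. Almost-complex
structures on its open subsets are continuous and induce the given
orientation, and spaces of them carry the $C^0$-topology. Differential forms
are smooth unless otherwise stated. The Fubini--Study form $\ostd$ on
$\CP^{n-1}$ is scaled to give lines area~1.

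\section{The main theorem}

We recall the definitions from \cite{G1}, omitting the conditions that we do
not need.

\begin{de}\label{def:tame}
Let $T:V\to W$ be a linear map of finite-dimensional real vector spaces, and
$\omega$ a skew form on $W$. A complex structure $J$ on $V$ is
{\em $(\omega,T)$-tame\/} if $\omega(Tv,TJv)>0$ whenever $Tv\ne0$, and
{\em $(\omega,T)$-compatible\/} if it also preserves $T^*\omega$. For
$T=\id_V$ we say that $\omega$ {\em tames\/} $J$, or that $J$ is
{\em $\omega$-compatible}.
\end{de}

\noindent
A form taming $J$ is nondegenerate and induces the same orientation as $J$.
Taming is a convex condition on $\omega$, and over a compact set it is a
$C^0$-open condition on the pair $(\omega,J)$. If $J$ is $(\omega,T)$-tame,
then $\ker T$ is the zero set of the $J$-invariant function
$\omega(Tv,TJv)$, so $J$ descends to a complex structure $T_*J$ on $\im T$.
Thus $J$ is $(\omega,T)$-tame or $(\omega,T)$-compatible exactly when it
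descends to a tame or compatible structure on $(\im T,\omega)$. For $T=df_x$
we write $f_*J$ for $T_*J$.

\begin{de}\label{def:hyper}
Let $B\subset X$ be finite and $f:X-B\to\CP^{n-1}$ smooth. An almost-complex
structure on an open set $W\subset X$ is {\em adapted\/} to $f$ if it is
$(\ostd,df_x)$-compatible at every $x\in W-B$. The map $f$ is a
{\em hyperpencil\/} if:
\begin{itemize}
\item[(1)] near each point of $B$, there are positively oriented coordinates
centered at that point in which $f$ is the projection
$\complex^n-\{0\}\to\CP^{n-1}$;
\item[(2)] an adapted structure exists near each critical point; and
\item[(3)] the set $K_y$ of critical points on each fiber
$F_y=f^{-1}(y)\cup B$ is finite, and every component of $F_y-K_y$ meets $B$.
\end{itemize}
\end{de}

\noindent
We fix an arbitrary choice of charts as in (1). Their complex structures are
adapted, and we call a structure {\em standard near $B$\/} if it agrees with
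them on some neighborhood of $B$. At a regular point $x$, the plane
$\ker df_x$ has the preimage orientation. Every $(\ostd,df_x)$-tame $J$
induces this orientation, since $J$ and $f_*J$ are both positively oriented.

\begin{de}\label{def:deform}
A {\em deformation\/} is a family of hyperpencils
$f_s:X-B_s\to\CP^{n-1}$, $s\in I=[0,1]$, with the following properties. The
points of $B_s$ move along finitely many continuous paths, and $f_s$ and
$df_s$ are continuous in $(s,x)$ where defined. If $x$ is a base point or
critical point of $f_s$, then $(s,x)$ has a neighborhood in $I\times X$
carrying a continuous family of almost-complex structures, adapted in each
slice to the corresponding hyperpencil. Deformations generate an equivalence
relation, whose classes are called {\em deformation classes}.
\end{de}

\begin{de}\label{def:omegatame}
For a 2-form $\omega$ on $X$, a hyperpencil is {\em $\omega$-tame\/} if every
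point of $X$ has a neighborhood with an adapted structure tamed by $\omega$.
\end{de}

For $n\ge2$, restriction $H^2_{\dR}(X)\to H^2_{\dR}(X-B)$ is an isomorphism.
Let $c_f\in H^2_{\dR}(X)$ be the class restricting to $[f^*\ostd]$.

\begin{thm}\label{thm:main}
Let $f$ be a hyperpencil on $X$. Let $\J$ be the space of adapted
almost-complex structures on $X$, and $\J_B\subset\J$ the subspace of those
that are standard near $B$.
\begin{itemize}
\item[a)] The spaces $\J$ and $\J_B$ are nonempty and contractible.
\item[b)] For each $J\in\J$, the symplectic forms in the class $c_f$ that
tame $J$ make up a nonempty convex set. Let $\J'$ be $\J$, $\J_B$, or a
nonempty subspace of either obtained by fixing $f_*J$. Then the space of
symplectic forms in the class $c_f$ that tame some $J\in\J'$ is contractible,
and so is its completion, for any metrizable vector space topology on the
2-forms that is at least as fine as the $C^0$-topology.
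\item[c)] For each deformation class $\varphi$ of hyperpencils, exactly one
isotopy class of symplectic forms on $X$ contains a form $\omega$ such that
some $f'\in\varphi$ is $\omega$-tame and $[\omega]=c_{f'}$.
\end{itemize}
\end{thm}

\noindent
The topologies in (b) include the $C^k$-topologies, $0\le k\le\infty$, and
all locally convex metric topologies between them. Completion has the same
meaning as in \cite{G1}. Inside the completed space of 2-forms, which maps
continuously and linearly to the space of $C^0$-forms, one takes the closure
of the affine space of representatives of $c_f$, and keeps the elements that
tame some $J\in\J'$.

\begin{Remarks}
(a) Theorem~\ref{thm:main} contains \cite[Theorem~2.11]{G1}. Gompf's
hyperpencils are those of Definition~\ref{def:hyper} whose critical points
$x$ are {\em wrapped\/}: the limits of kernels at regular points span a
subspace of codimension at most 2 in $\ker df_x$. His deformations satisfy
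Definition~\ref{def:deform} once their target bundle is trivialized over $I$,
with the structures near the base points supplied by his vector bundle
neighborhood. His definition of $\omega$-tameness adds to
Definition~\ref{def:omegatame} the condition that the local structures induce
the same $f_*J$ on overlaps. Hence our uniqueness statement in (c) implies
his. Existence also holds in his sense, since the forms given by (b) tame a
global $J$.
\smallskip

\noindent (b) For $n=0$ there is nothing to prove. For $n=1$, the class $c_f$
is by convention Poincar\'e dual to $B$, which meets every component of $X$.
All structures are then adapted, and the taming forms are the positive area
forms. The theorem reduces to the convexity of the spaces of metrics and area
forms, together with Moser's Theorem. We assume $n\ge2$ from now on.
\end{Remarks}

\section{Proof of the Main Theorem~\ref{thm:main}}

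We begin by constructing the symplectic form for a given $J$.

\begin{thm}\label{thm:form}
Let $f$ be a hyperpencil, and $J$ an almost-complex structure on $X$ that is
$(\ostd,df_x)$-tame at each $x\in X-B$. Then $J$ is tamed by a closed 2-form
in the class $c_f$.
\end{thm}

\begin{proof}
First we smooth $f^*\ostd$ at the base points. In the chart at $b\in B$,
write $z_k=p_k+iq_k$ and set
$$u=|z|^2,\qquad \lambda=\frac1{2\pi u}\sum_k(p_k\,dq_k-q_k\,dp_k),\qquad
\omega_0=\frac1\pi\sum_k dp_k\wedge dq_k.$$
Then $d\lambda=\frac{i}{2\pi}\partial\bar\partial\log u=f^*\ostd$ and
$d(u\lambda)=\omega_0$. The form $\omega_0$ tames $J$ at $b$. Indeed, for
$v\ne0$ and small $r>0$, the line $\complex v=\ker df_{rv}$ is invariant
under $J_{rv}$, which gives it the usual orientation. Letting $r\to0$, we get
$J_bv\in\complex v$ and $\omega_0(v,J_bv)\ge0$. The inequality is strict
because $v$ and $J_bv$ form a real basis of $\complex v$.

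Choose $\varepsilon>0$ so that the closed balls $\{u\le3\varepsilon\}$ about
the base points lie in the charts and are disjoint, and so that $\omega_0$
tames $J$ on them. Choose a smooth concave function $g$ on $[0,\infty)$ with
$g(u)=u/(2\varepsilon)$ for $u\le\varepsilon$ and $g(u)=1$ for
$u\ge3\varepsilon$. Let $\theta=f^*\ostd$ outside these balls, and inside
them let
$$\theta=d\bigl(g(u)\lambda\bigr)=g'\,\omega_0+(g-ug')\,f^*\ostd .$$
On the union $D$ of the open balls $\{u<\varepsilon\}$ we have
$\theta=\omega_0/(2\varepsilon)$, so $\theta$ is a smooth closed form on all
of $X$. On $X-B$ it differs from $f^*\ostd$ by $d((g-1)\lambda)$, so
$[\theta]=c_f$. Concavity gives $g'\ge0$ and $g-ug'\ge0$, and $g=1$ wherever
$g'=0$. Fix a metric on $X$, and let $Z$ be the compact set of unit vectors
in $\ker df$ over $X-D$. We have shown that for unit vectors $v$,
\begin{equation}\label{eq:theta}
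\theta(v,Jv)\ge0,\quad\text{with strict inequality unless } v\in Z.
\end{equation}

It now suffices to find a 1-form $\alpha$ on $X$ with
\begin{equation}\label{eq:alpha}
d\alpha(v,Jv)>0\quad\text{for all } v\in Z.
\end{equation}
For then the unit vectors with $d\alpha(v,Jv)\le0$ form a compact set
disjoint from $Z$, on which $\theta(v,Jv)$ has a positive lower bound. For
small $t>0$, the form
$$\omega=\theta+t\,d\alpha$$
has $\omega(v,Jv)>0$ on this set, and by \eqref{eq:theta} also on all other
unit vectors. It is closed and represents $c_f$.

Next we find, for each $y\in\CP^{n-1}$, a 1-form $\alpha_y$ on $X$ satisfying
\eqref{eq:alpha} at the points of $F_y$. The set $\Sigma=F_y-K_y$ is a
smooth, properly embedded surface in $X-K_y$. Its tangent planes are
$J$-invariant, and we orient it by $J$. Since $K_y$ is finite, there is a
1-form $\beta$ on $X$ such that $d\beta$ tames $J$ on $K_y$, and hence near
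$K_y$. As $F_y$ is compact, $d\beta|\Sigma$ is positive outside a compact
subset of $\Sigma$. Thus there is a compactly supported 2-form $\tau$ on
$\Sigma$ with $d\beta|\Sigma+\tau>0$. By Definition~\ref{def:hyper}(3),
$\Sigma$ has finitely many components and each meets $D$. We may therefore
change $\tau$ within $\Sigma\cap D$ so that its integral over each component
vanishes, keeping the inequality on $\Sigma-D$. On a connected oriented
surface, a compactly supported 2-form with integral zero has a compactly
supported primitive. Hence $\tau=d\gamma$ with $\gamma$ compactly supported
in $\Sigma$. Extend $\gamma$ to a 1-form on $X$ vanishing near $K_y$, and set
$\alpha_y=\beta+\gamma$. Then $d\alpha_y$ tames $J$ at the points of $K_y$,
and it is positive on $\ker df_x=T_x\Sigma$ at all other points
$x\in F_y-D$, as required.

Finally, we combine these forms by Thurston's method \cite{T}. The vectors
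$v\in Z$ with $d\alpha_y(v,Jv)\le0$ form a compact set, whose image in
$\CP^{n-1}$ misses $y$. Let $U_y$ be the complement of this image, and choose
a finite smooth partition of unity $\{\rho_i\}$ on $\CP^{n-1}$ with
$\supp\rho_i\subset U_{y_i}$. Let $\chi$ be a smooth function on $X$ that
vanishes near $B$ and equals 1 near $X-D$, and set
$$\alpha=\chi\sum_i(\rho_i\circ f)\,\alpha_{y_i}.$$
For $v\in Z$, each $d(\rho_i\circ f)$ vanishes on both $v$ and $Jv$.
Therefore
$d\alpha(v,Jv)=\sum_i(\rho_i\circ f)\,d\alpha_{y_i}(v,Jv)>0$, which is
\eqref{eq:alpha}.
\end{proof}

Our other tool averages almost-complex structures. If $A$ is an operator
without real eigenvalues on a finite-dimensional real vector space, define
\begin{equation}\label{eq:j}
j(A)=\frac1\pi\lim_{R\to\infty}\int_{-R}^R(t-A)^{-1}\,dt
=\frac2\pi\int_0^\infty A(t^2-A^2)^{-1}\,dt .
\end{equation}
The second expression comes from pairing $t$ with $-t$. Its integrand is
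$O(t^{-2})$ locally uniformly in $A$, so $j$ is well defined and continuous.
The formula involves no choices, so it can be applied fiberwise to bundle
endomorphisms. The following lemma is proved in Section~\ref{sec:splice}.

\begin{lem}\label{lem:splice}
Let $J_1,\dots,J_k$ be adapted to a hyperpencil $f$ near a point $x\in X$,
and let $A=\sum a_iJ_i$ on $T_xX$, where $a_i\ge0$ and $\sum a_i=1$. Then $A$
has no real eigenvalues, and:
\begin{itemize}
\item[a)] $j(A)$ is a positively oriented complex structure, which is
$(\ostd,df_x)$-compatible if $x\notin B$.
\item[b)] Every skew form on $T_xX$ that tames all the $J_i$ also tames
$j(A)$.
\item[c)] If the $J_i$ coincide at $x$, then $j(A)$ is their common value. If
$x\notin B$ and the $f_*J_i$ coincide at $x$, then $f_*j(A)$ is their common
value.
\end{itemize}
\end{lem}

\noindent
In particular, adapted structures $J_i$ on the sets of a finite open cover of
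$X$ can be {\em spliced\/} by a subordinate partition of unity $\{\rho_i\}$.
The result $j(\sum\rho_iJ_i)$ lies in $\J$, and it is tamed by any 2-form on
$X$ that tames each $J_i$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
To prove (a), we cover $X$ by domains of adapted structures. Near $B$ we use
the charts, and near critical points we use Definition~\ref{def:hyper}(2),
with neighborhoods disjoint from $B$. On the set of regular points we choose
a metric, rotate the oriented plane $\ker df$ by $\pi/2$, and lift the
complex structure of $\CP^{n-1}$ to $(\ker df)^\perp$. Pass to a finite
subcover and splice. Only the charts contribute near $B$, so the result lies
in $\J_B$.

Now let $\J'$ be any of the spaces in (b). By Lemma~\ref{lem:splice}(a) and
(c), $j$ sends convex combinations of elements of $\J'$ into $\J'$. For a
fixed $J_*\in\J'$, the homotopy
$$(J,t)\longmapsto j\bigl((1-t)J+tJ_*\bigr)$$
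therefore contracts $\J'$ to a point. This proves (a).

For (b), let $\A_0$ be the affine space of closed 2-forms representing $c_f$.
The elements of $\A_0$ taming a given $J\in\J$ are symplectic and form a
convex set, which is nonempty by Theorem~\ref{thm:form}. Let $\A$ be either
$\A_0$ with the given topology, or its closure in the completion. We must
contract
$$\cS=\{\omega\in\A\mid\omega\text{ tames some }J\in\J'\}.$$
Both $\cS$ and $\J'$ are metrizable, so their open covers admit locally
finite partitions of unity. Since taming is open, there is such a partition
$\{\rho_i\}$ on $\cS$, and there are structures $J_i\in\J'$, such that every
$\omega\in\supp\rho_i$ tames $J_i$. By Theorem~\ref{thm:form}, there is
likewise a partition $\{\psi_k\}$ on $\J'$, and there are forms
$\omega_k\in\A_0$, such that $\omega_k$ tames every $J\in\supp\psi_k$. Define
continuous maps $\Phi:\cS\to\J'$ and $\Psi:\J'\to\cS$ by
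$$\Phi(\omega)=j\Bigl(\sum_i\rho_i(\omega)J_i\Bigr),\qquad
\Psi(J)=\sum_k\psi_k(J)\,\omega_k .$$
Then $\omega$ tames $\Phi(\omega)$ by Lemma~\ref{lem:splice}(b), and
$\Psi(J)$ tames $J$ by convexity. Hence every point of the segment from
$\omega$ to $\Psi(\Phi(\omega))$ tames $\Phi(\omega)$, and so lies in $\cS$.
Thus $\id_{\cS}$ is homotopic to $\Psi\circ\Phi$, which factors through the
contractible space $\J'$. This proves (b).

For (c), convexity and Moser's Theorem show that the forms in the class $c_f$
taming a given $J\in\J$ lie in a single isotopy class $\Omega(f,J)$. A form
taming $J$ also tames all nearby structures, so $\Omega(f,J)$ is locally
constant in $J$. By (a) it is independent of $J$, and we denote it by
$\Omega(f)$. If $\omega$ is symplectic, $[\omega]=c_f$ and $f$ is
$\omega$-tame, then splicing the structures of
Definition~\ref{def:omegatame} gives an element of $\J$ tamed by $\omega$.
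Hence $\omega\in\Omega(f)$. Such forms exist by (a) and (b).

It remains to see that $\Omega(f_s)$ is constant along a deformation. For $s$
near $s_0$, the sets $B_s$ lie in a fixed union $D$ of small open balls about
the points of $B_{s_0}$. The maps $f_s|X-D$ are then homotopic, and
$H^2_{\dR}(X)\to H^2_{\dR}(X-D)$ is injective, so $c_{f_s}$ is constant.
Next, $I\times X$ is covered by open sets carrying continuous families of
adapted structures: Definition~\ref{def:deform} supplies them near base
points and critical points, and the construction in (a) supplies one on the
set of regular points. Splice these by a partition of unity on $I\times X$.
Lemma~\ref{lem:splice}, applied in each slice, gives a continuous path of
structures $J_s$ on $X$ with $J_s$ adapted to $f_s$. By openness of taming,
$\Omega(f_s)=\Omega(f_s,J_s)$ is locally constant in $s$, hence constant.
\end{proof}

\section{Proof of Lemma~\ref{lem:splice}}\label{sec:splice}

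We need two facts of linear algebra, whose antecedents were described in the
introduction. Vector spaces in this section are real and finite-dimensional.

\begin{prop}\label{prop:j}
Let $A$ be an operator on $V$ without real eigenvalues.
\begin{itemize}
\item[a)] $j(A)$ is a complex structure, and $j(A)=A$ if $A^2=-1$.
\item[b)] If $T:V\to W$ is linear and $TA=A'T$, where $A'$ has no real
eigenvalues, then $Tj(A)=j(A')T$.
\item[c)] Let $\omega$ be a skew form with $\omega(v,Av)>0$ for all $v\ne0$.
Then $\omega$ tames $j(A)$. If $A$ is also $\omega$-skew, meaning that
$\omega(Av,w)=-\omega(v,Aw)$ for all $v,w$, then $j(A)$ is
$\omega$-compatible.
\end{itemize}
\end{prop}

\begin{proof}
On a generalized eigenspace in $V\otimes\complex$, write $A=\mu+N$ with $N$
nilpotent. Then $(t-A)^{-1}$ is the finite sum
$\sum_{m\ge0}(t-\mu)^{-m-1}N^m$. As $R\to\infty$, the integral of
$(t-\mu)^{-m-1}$ over $[-R,R]$ tends to $0$ for $m\ge1$, and to $\pm\pi i$
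for $m=0$, with the sign of $\operatorname{Im}\mu$. Thus $j(A)=\pm i$ on each
generalized eigenspace, so $j(A)^2=-1$. If $A^2=-1$, then $N=0$ and
$\mu=\pm i$, so $j(A)=A$. This proves (a). Part (b) holds because it holds
for the integrand in \eqref{eq:j}.

For (c), let $v\ne0$ and $w=(t-A)^{-1}v$. Then
$$\omega\bigl(v,(t-A)^{-1}v\bigr)=\omega(tw-Aw,w)=\omega(w,Aw)>0,$$
and integrating over $t$ gives $\omega(v,j(A)v)>0$. If $A$ is $\omega$-skew,
then so is the odd rational function $A(t^2-A^2)^{-1}$, and hence so is
$J=j(A)$. In that case $\omega(Jv,Jw)=-\omega(v,J^2w)=\omega(v,w)$ for all
$v,w$.
\end{proof}

\begin{lem}\label{lem:gap}
If $A=\sum a_iJ_i$ is a convex combination of $\omega$-compatible complex
structures on $V$, then every eigenvalue $\mu$ of $A$ satisfies
$|\operatorname{Im}\mu|\ge1$.
\end{lem}

\begin{proof}
Write $\mu=p+iq$, and let $v-iw$ be an eigenvector, with $v,w\in V$. Then
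$Av=pv+qw$ and $Aw=pw-qv$. Let $|\cdot|_i$ be the norm of the $J_i$-invariant
inner product $\langle\cdot,\cdot\rangle_i=\omega(\cdot,J_i\cdot)$. Since
$\omega(v,w)=\langle J_iv,w\rangle_i$, we have
$|v|_i^2+|w|_i^2\ge2|\omega(v,w)|$ for each $i$. Therefore
\begin{align*}
2q\,\omega(v,w)&=\omega(v,Av)+\omega(w,Aw)\\
&=\sum_ia_i\bigl(|v|_i^2+|w|_i^2\bigr)\ \ge\ 2|\omega(v,w)|.
\end{align*}
The sum is positive, so $\omega(v,w)\ne0$ and $|q|\ge1$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:splice}]
As Gompf observed, regular points are dense in $X$. Otherwise some nonempty
open set would consist of critical points. Near a point of maximal rank in
that set, $f$ has constant rank less than $2n$. The fiber through that point
would then contain infinitely many critical points, contrary to
Definition~\ref{def:hyper}(3).

Keeping the $a_i$ constant, regard $A=\sum a_iJ_i$ as a continuous field of
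operators near $x$. At a regular point $x'$, the $J_i$ preserve the plane
$\ker df_{x'}$ and orient it in the same way, so their restrictions are
compatible with a common area form. On the quotient
$T_{x'}X/\ker df_{x'}$ they are compatible with $\ostd$. By
Lemma~\ref{lem:gap}, applied to the plane and to the quotient, all
eigenvalues of $A_{x'}$ have $|\operatorname{Im}\mu|\ge1$. Hence
$$|\det(t-A_{x'})|\ge1\qquad\text{for all } t\in\real .$$
By density and continuity, this inequality also holds at $x$. Thus $A$ has no
real eigenvalues there.

Now work at $x$. By Proposition~\ref{prop:j}(a), $j(A)$ is a complex
structure, equal to $J_1$ if all the $J_i$ coincide. Moving $(a_1,\dots,a_k)$
linearly to $(1,0,\dots,0)$ joins $j(A)$ to $J_1$ through complex structures,
so $j(A)$ is positively oriented. A form $\omega$ taming each $J_i$ satisfies
$\omega(v,Av)>0$ for $v\ne0$, so it tames $j(A)$ by
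Proposition~\ref{prop:j}(c). Finally, suppose $x\notin B$, and let
$A'=\sum a_if_*J_i$ on $\im df_x$. This operator is $\ostd$-skew and
satisfies $\ostd(v,A'v)>0$ for $v\ne0$; in particular it has no real
eigenvalues. By Proposition~\ref{prop:j}(b), $j(A)$ descends to $j(A')$. The
latter is $\ostd$-compatible by Proposition~\ref{prop:j}(c), and it equals
$f_*J_1$ if all the $f_*J_i$ coincide.
\end{proof}

\begin{Remark}
The map $j$ is Gompf's retraction $A\mapsto A(-A^2)^{-1/2}$, because
$\frac2\pi\int_0^\infty(t^2+z)^{-1}dt=z^{-1/2}$ for $z\notin(-\infty,0]$.
Thus Proposition~\ref{prop:j}(c) answers \cite[Question~4.3]{G1}
affirmatively. Gompf pointed out that such an answer would simplify his
proofs, permit the local Definition~\ref{def:omegatame}, and remove the need
to fix $f_*J$ in Theorem~\ref{thm:main}(b). The removal of the wrapping
hypothesis is a separate matter: it comes from Lemma~\ref{lem:gap}, which
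uses compatibility and not merely taming.
\end{Remark}

\begin{thebibliography}{ABKLR}

\bibitem[ABKLR]{ABKLR}
B. Aebischer, M. Borer, M. K\"alin, Ch. Leuenberger and H. Reimann,
{\em Symplectic Geometry}, Progress in Math. {\bf 124}, Birkh\"auser, 1994.

\bibitem[CL]{CL}
N. Cohen and I. Lewkowicz,
{\em Convex invertible cones and the Lyapunov equation},
Linear Algebra Appl. {\bf 250} (1997), 105--131.

\bibitem[G1]{G1}
R. Gompf,
{\em Toward a topological characterization of symplectic manifolds},
J. Symplectic Geom. {\bf 2} (2004), 177--206; arXiv:math/0210103.

\bibitem[G2]{G2}
R. Gompf,
{\em Symplectic structures from Lefschetz pencils in high dimensions},
Geom. Topol. Monogr. {\bf 7} (2004), 267--290.

\bibitem[G3]{G3}
R. Gompf,
{\em Locally holomorphic maps yield symplectic structures},
Comm. Anal. Geom. {\bf 13} (2005), 511--525.

\bibitem[GS]{GS}
R. Gompf and A. Stipsicz,
{\em 4-Manifolds and Kirby Calculus},
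Grad. Studies in Math. {\bf 20}, Amer. Math. Soc., 1999.

\bibitem[MNW]{MNW}
P. Massot, K. Niederkr\"uger and C. Wendl,
{\em Weak and strong fillability of higher dimensional contact manifolds},
Invent. Math. {\bf 192} (2013), 287--373.

\bibitem[M]{M}
J. Moser,
{\em On the volume elements on a manifold},
Trans. Amer. Math. Soc. {\bf 120} (1965), 286--294.

\bibitem[R]{R}
J. D. Roberts,
{\em Linear model reduction and solution of the algebraic Riccati equation by
use of the sign function},
Internat. J. Control {\bf 32} (1980), 677--687.

\bibitem[SMD]{SMD}
R. Simon, N. Mukunda and B. Dutta,
{\em Quantum-noise matrix for multimode systems: $U(n)$ invariance,
squeezing, and normal forms},
Phys. Rev. A {\bf 49} (1994), 1567--1583.

\bibitem[T]{T}
W. Thurston,
{\em Some simple examples of symplectic manifolds},
Proc. Amer. Math. Soc. {\bf 55} (1976), 467--468.

\bibitem[TW]{TW}
W. Thurston and H. Winkelnkemper,
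{\em On the existence of contact forms},
Proc. Amer. Math. Soc. {\bf 52} (1975), 345--347.

\end{thebibliography}
\end{document}
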